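\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,times}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\kb}{\overline{k}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\git}{/\!\!/}

\begin{document}
\title[The Hilbert-Mumford criterion]{Algebraic groups which satisfy the Hilbert-Mumford criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L24, 14L30, 20G15}
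\keywords{Geometric Invariant Theory, orbit closures, one parameter subgroups, arcs, non-reductive groups.}

\begin{abstract}
Let $G$ be a linear algebraic group over a perfect field $k$, with unipotent radical $U$. We answer two questions.

\medskip\noindent
1) For which $G$ can every invariant closed subset of an affine orbit closure be reached by a one parameter subgroup? This is Property A of Birkes (1971).

\medskip\noindent
2) For which $G$ over a local field is the orbit of a rational point Zariski closed exactly when its orbit under $G(k)$ is closed?

\medskip
Reductive groups have both properties. We prove that $G$ has Property A if and only if every split torus of $G$ centralizes $U$, or else $k$ is algebraically closed and $\dim U=1$. For all other groups the numerical criterion fails completely: there is a vector with zero in its orbit closure at which no nontrivial one parameter subgroup has any limit. Over a local field of characteristic zero other than $\mathbb{C}$, the answer to the second question is that every split torus must centralize $U$. We also classify the groups over such fields which satisfy the criterion for closures in the Hausdorff topology.
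\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The numerical criterion of Hilbert and Mumford \cite{git} is the main tool for deciding what lies in the closure of an orbit. It says that, for a reductive group, it is enough to take limits along one parameter subgroups. The statement makes sense for every linear algebraic group, and Birkes \cite{birkes} studied it in that generality under the name Property A. In this article we determine all the groups for which it is true. The results are Theorems \ref{main}, \ref{local} and \ref{closed}.

\subsection{Property A}
Throughout, $k$ is a perfect field with algebraic closure $\kb$. We let $G$ be a smooth affine $k$-group, not necessarily connected, and we let $U$ be its unipotent radical. Varieties, actions, representations and one parameter subgroups are defined over $k$ unless we say otherwise. Varieties may be reducible, and representations are rational and finite dimensional. The orbit $G\cdot x$ and its Zariski closure $\overline{G\cdot x}$ are taken over $\kb$.

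\begin{definition}[Birkes \cite{birkes}]
$G$ has \textbf{\emph{Property A}} if the following holds.\footnote{Birkes states the condition for linear actions. Every affine $G$-variety embeds in a representation, so this makes no difference.} Let $X$ be an affine $G$-variety, let $x\in X(k)$, and let $Y\subset X$ be a closed $G$-invariant subvariety which meets $\overline{G\cdot x}$. Then there is a one parameter subgroup $\lambda:\Gm\ra G$, possibly trivial, such that
\begin{align}\label{limit}
\lim_{t\to0}\lambda(t)\cdot x\ \in\ Y\ .
\end{align}
\end{definition}

For reductive groups over $\mathbb{C}$ and $\mathbb{R}$ this property is established in \cite{birkes}, the complex case by an argument of Richardson. The general reductive case is due to Kempf.

\begin{theorem}[Kempf \cite{kempf}, Theorem 1.4 and section 4]\label{kempf}
A connected reductive group over a perfect field has Property A.
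\end{theorem}

At the other extreme, a unipotent group has Property A because all of its affine orbits are closed, by the theorem of Kostant and Rosenlicht \cite{rosenlicht}. Birkes treated nilpotent groups, and Bac and Thang \cite{bacthang} treated direct products of a reductive group with a unipotent group. It is also known from these works that the criterion can fail for solvable groups. Non-reductive Geometric Invariant Theory provides numerical criteria for groups with graded unipotent radical, but only under hypotheses on the linearization and on the stabilizers (see \cite{bdhk}). To our knowledge the following has not been answered, even over $\mathbb{C}$.

\begin{problem}
Determine all linear algebraic groups which have Property A.
\end{problem}

Applications often require less than Property A, so we treat the usual weaker forms of the criterion at the same time.

\begin{definition}
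Let $X$ be an affine $G$-variety. A point $x\in X(k)$ is \textbf{\emph{numerically stable}} if $\lim_{t\to0}\lambda(t)\cdot x$ does not exist for any nontrivial one parameter subgroup $\lambda$ of $G$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
The following conditions on $G$ are equivalent. In $(2)$--$(4)$, $v$ ranges over all nonzero $k$-rational vectors in all representations of $G$.
\begin{enumerate}
\item $G$ has Property A.
\item If $0\in\overline{G\cdot v}$, then $\lim_{t\to0}\lambda(t)\cdot v=0$ for some one parameter subgroup $\lambda$.
\item If $v$ is numerically stable, then $G\cdot v$ is closed.
\item If $v$ is numerically stable, then $0\notin\overline{G\cdot v}$.
\item Either every $k$-split torus of $G$ centralizes $U$, or $k=\kb$ and $\dim U=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{algclosed}
Let $k=\kb$. Then $G$ has Property A if and only if $\dim U=1$ or the identity component $G^{o}$ is the direct product of a reductive group and a unipotent group.
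\end{corollary}

\begin{remark}
Over other fields condition $(5)$ is satisfied by many groups which are not direct products. The real Euclidean motion groups are examples.
\end{remark}

\subsection{Local fields}
When $k$ is a local field, $X(k)$ carries a Hausdorff topology, and one may use the closure of $G(k)\cdot x$ in place of the Zariski closure. This changes the answer.

\begin{theorem}\label{local}
Let $k$ be a local field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item Let $X$ be an affine $G$-variety, let $x\in X(k)$, and let $Y$ be a closed invariant subvariety. If the closure of $G(k)\cdot x$ in $X(k)$ meets $Y(k)$, then some one parameter subgroup satisfies \eqref{limit}.
\item Either every $k$-split torus of $G$ centralizes $U$, or $\dim U=1$.
\end{enumerate}
\end{theorem}

A classical use of Property A is to compare the two notions of closed orbit. They agree for reductive groups (Birkes \cite{birkes}, Bremigan \cite{bremigan}). They also agree for the direct products mentioned above, but not for all solvable groups \cite{bacthang}. We find the exact condition.

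\begin{theorem}\label{closed}
Let $k\neq\mathbb{C}$ be a local field of characteristic zero. The following are equivalent.
\begin{enumerate}
\item For every affine $G$-variety $X$ and every $x\in X(k)$, the orbit $G\cdot x$ is Zariski closed if and only if $G(k)\cdot x$ is closed in $X(k)$.
\item Every $k$-split torus of $G$ centralizes $U$.
\end{enumerate}
\end{theorem}

\subsection{Organization}
Section \ref{basic} recalls the facts about algebraic groups that we need, and constructs counterexamples to the criterion for certain solvable subgroups of $G$. In each of them the origin is reached along an explicit arc. In section \ref{transfer} we pass from the subgroup to $G$, and then from an affine variety to a representation. Section \ref{positive} proves that the groups in condition $(5)$ have Property A. Section \ref{proofs} completes the proofs and ends with a table of examples.

\section{The Basic Construction}\label{basic}

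\subsection{Standard facts}
We use the following results.

\medskip\noindent
(F1) (\cite{cgp}, Proposition 2.1.8.) Let $\Gm$ act on a smooth affine group $\Gamma$ by automorphisms $\alpha_s$. Let $\Gamma_0$ be the fixed subgroup, and put
\begin{align*}
\Gamma_{\pm}:=\{g\in\Gamma\ |\ \lim_{s\to0}\alpha_{s^{\pm1}}(g)=1\}\ .
\end{align*}
These three subgroups are smooth. Their Lie algebras are the parts of $\mathrm{Lie}(\Gamma)$ of zero, positive and negative weight. The groups $\Gamma_\pm$ are connected and unipotent, and $\Gamma_0$ is connected if $\Gamma$ is. Multiplication $\Gamma_-\times\Gamma_0\times\Gamma_+\ra\Gamma$ is an open immersion.

\medskip\noindent
(F2) (\cite{borel}, section 15, and \cite{rosenlicht}.) A smooth connected unipotent group over the perfect field $k$ is split. Hence it is isomorphic as a variety to an affine space, and its torsors over $k$ are trivial. Its homogeneous spaces are affine, and its orbits in affine varieties are closed. A split connected solvable group is isomorphic over $k$ to a group of triangular matrices.

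\medskip\noindent
(F3) (\cite{cgp}, Theorem C.2.3.) The maximal $k$-split tori of a smooth connected affine group $\Gamma$ are conjugate under $\Gamma(k)$.

\medskip\noindent
(F4) (\cite{git}, Theorem 1.1 and the appendix to Chapter 1.) Let a reductive group $R$ act on an affine variety $X$. Then the affine quotient $\pi:X\ra X\git R$ exists, and disjoint closed $R$-invariant subsets have disjoint images.

\medskip
We note one consequence of (F2). Let $\Gm$ act on a smooth connected unipotent group $N\neq1$. Then
\begin{align}\label{line}
\mbox{$N$ contains a central, $\Gm$-stable $k$-subgroup isomorphic to $\Ga$.}
\end{align}
To see this, put $\Gm\ltimes N$ in triangular form. The unitriangular group has a chain of subgroups, normal in the triangular group, with one dimensional quotients. Intersect this chain with $N$ and take reduced identity components. One of the resulting groups has dimension one. The group $N$ acts on it through a character, hence trivially.

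\subsection{Vectors with a prescribed arc}
Let $H=\Gm\ltimes N$, where $N$ is smooth, connected and unipotent. We write the elements of $H$ as $s\cdot u$ with $s\in\Gm$ and $u\in N$, and we put
\begin{align*}
\alpha_s(u):=s^{-1}us\ .
\end{align*}
The group law is then
\begin{align}\label{law}
(s'\cdot u')(s\cdot u)=s's\cdot\alpha_s(u')u\ .
\end{align}
By an \textbf{\emph{arc}} in a group we mean a point with values in $\kb[t,t^{-1}]$. An arc is \emph{rational} if it is defined over $k$. Arcs reach more boundary points than one parameter subgroups do. For an explicit example with $SL(2,\mathbb{C})$ see Paul \cite{paul}, section 3.2. Here we need arcs which reach the origin.

\begin{proposition}[The Basic Construction]\label{construction}
Suppose that $p_1,\dots,p_r\in k[N]$, an integer $M>0$, and an arc $u(t)$ in $N$ satisfy the following conditions.
\begin{enumerate}
\item[$i)$] The $p_i$ have no common zero in $N(k)$.
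\item[$ii)$] $p_i\big(\alpha_{t^M}(u')\,u(t)\big)\in t\,\kb[t]$ for every $i$ and every $u'\in N(\kb)$.
\end{enumerate}
Then there is a representation $\V$ of $H$ and a nonzero numerically stable vector $v\in\V(k)$ such that
\begin{align*}
\lim_{t\to0}\gamma(t)\cdot v=0\ ,\qquad\gamma(t):=t^M\cdot u(t)\ .
\end{align*}
\end{proposition}

\begin{proof}
Define regular functions on $H$ by
\begin{align}\label{functions}
f_0(s\cdot u):=s\ ,\qquad f_i(s\cdot u):=s^{-1}p_i(u)^{M+1}\quad(1\le i\le r)\ .
\end{align}
Let $\E\subset k[H]$ be the submodule which they generate under left translation. It is finite dimensional, and over $\kb$ it is spanned by the functions $h\mapsto f_i(h'h)$ with $h'\in H(\kb)$. Let $\V$ be the dual of $\E$, and let $v$ be evaluation at the identity. Then
\begin{align*}
(h\cdot v)(f)=f(h)\qquad(h\in H\ ,\ f\in\E)\ ,
\end{align*}
and $v(f_0)=1$. If $h'=s'\cdot u'$, then \eqref{law} gives
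\begin{align*}
f_0(h'\gamma(t))=s't^M\ ,\qquad
f_i(h'\gamma(t))=(s')^{-1}t^{-M}p_i\big(\alpha_{t^M}(u')u(t)\big)^{M+1}\ .
\end{align*}
By $ii)$ all of these lie in $t\,\kb[t]$. Therefore $\gamma(t)\cdot v\ra0$.

By (F3), a nontrivial one parameter subgroup of $H$ has the form $\mu(t)=u^{-1}t^eu$ with $u\in N(k)$ and $e\neq0$. The vector $u\mu(t)\cdot v$ takes the value $t^e$ on $f_0$ and the value $t^{-e}p_i(u)^{M+1}$ on $f_i$. If $e<0$ the first value has a pole. If $e>0$ one of the others has a pole, by $i)$. So $v$ is numerically stable.
\end{proof}

\subsection{Three solvable subgroups}
We now find the required data inside $G$.

\begin{proposition}\label{subgroups}
Assume that some $k$-split torus of $G$ does not centralize $U$. Assume also that $k\neq\kb$ or $\dim U\ge2$. Then $G$ has a subgroup $H=S\ltimes N$, with $S\cong\Gm$ and $N\subset U$, which admits the data of Proposition \ref{construction}. If $\dim U\geq2$, the arc can be chosen to be rational.
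\end{proposition}

\begin{proof}
A split torus is generated by its one dimensional subtori, so some $S\cong\Gm$ acts nontrivially on $U$. Form $U_+,U_0,U_-$ for the action $\alpha_s(u)=s^{-1}us$. After inverting the coordinate on $S$, if necessary, we have $U_+\neq1$. At least one of the following cases occurs.

\medskip\noindent
\emph{Case} 1. $k\neq\kb$. By \eqref{line} there is an $S$-stable subgroup $N\cong\Ga$ of $U_+$. In a coordinate $y$ on $N$ we have $\alpha_s(y)=s^ay$ with $a>0$. Let $p_1\in k[y]$ be irreducible of degree at least two, and let $y_0\in\kb$ be a root. Take $M=1$ and the constant arc $u(t)=y_0$. Condition $i)$ is clear, and $p_1(t^ay'+y_0)\in t\,\kb[t]$.

\medskip\noindent
\emph{Case} 2. $\dim U_+\ge2$. Take $N=U_+$. Identify it, as a variety, with an affine space with coordinates $(x,y,\dots)$ and with the identity at the origin. Put
\begin{align*}
p_1:=y\ ,\qquad p_2:=1-xy\ ,\qquad u(t):=(t^{-1},t,0,\dots,0)\ .
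\end{align*}
Then $i)$ holds, and $p_i(u(t))\in t\,k[t]$. Multiplication on $N$ is polynomial. So there is an integer $C$ such that
\begin{align*}
p_i(n\,u(t))-p_i(u(t))
\end{align*}
is a polynomial in the coordinates of $n$, without constant term, whose coefficients lie in $t^{-C}k[t]$. For $u'\in N(\kb)$ the coordinates of $n=\alpha_{t^M}(u')$ lie in $t^M\kb[t]$, by the definition of $U_+$. Therefore $ii)$ holds for any positive $M>C$.

\medskip\noindent
\emph{Case} 3. $\dim U_+=1$ and $\dim U\ge2$. We first find an $S$-stable subgroup $N'\cong\Ga$ of $U$ which is different from $U_+$ and commutes with it. Let $Z\subset U$ be given by \eqref{line}. If $Z\neq U_+$, take $N'=Z$. Otherwise $U_+$ is central. One of $U_0$ and $U_-$ is nontrivial, and we obtain $N'$ by applying \eqref{line} to it.

The weight of $S$ on $N'$ is not positive, since $N'\neq U_+$. So $N'$ lies in $U_0$ or in $U_-$. By (F1) the group $N:=N'U_+$ is isomorphic to $\Ga\times\Ga$, and in suitable coordinates
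\begin{align*}
\alpha_s(x,y)=(s^{-b}x,s^ay)\ ,\qquad a>0\ ,\ b\ge0\ .
\end{align*}
Put $\ell:=2b+1$ and
\begin{align*}
p_1:=y\ ,\qquad p_2:=1-xy^{\ell}\ ,\qquad M:=2\ ,\qquad u(t):=(t^{-\ell},t)\ .
\end{align*}
Again $i)$ is clear. For $u'=(x',y')$ we have
\begin{align*}
\alpha_{t^2}(u')\,u(t)=\big(\,t^{-\ell}(1+tx')\ ,\ t(1+t^{2a-1}y')\,\big)\ .
\end{align*}
At this point $p_1$ and $p_2$ take the values
\begin{align*}
t(1+t^{2a-1}y')\qquad\mbox{and}\qquad1-(1+tx')(1+t^{2a-1}y')^{\ell}\ .
\end{align*}
Both lie in $t\,\kb[t]$, which is $ii)$.

\medskip
When $\dim U\ge2$ we may use Case 2 or Case 3, where the arc is rational.
\end{proof}

\begin{example}
The mechanism is visible in the direct product of the $ax+b$ group with $\Ga$. This is Case 3 with $a=1$ and $b=0$. The group acts on $k^4$ by the matrices
\begin{align*}
g(s,x,y)=\begin{pmatrix}1&-x&-y&-xy\\0&1&0&y\\0&0&s&sx\\0&0&0&s\end{pmatrix}\ .
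\end{align*}
For $v=(1,0,0,1)$ we find $g(s,x,y)\cdot v=(1-xy,\ y,\ sx,\ s)$. Hence
\begin{align*}
g(t^2,t^{-1},t)\cdot v=(0,t,t,t^2)\ra0\ .
\end{align*}
Up to a constant left translation, a one parameter subgroup varies $s$ and keeps $x$ and $y$ fixed. It cannot take $v$ to zero, because $1-xy$ and $y$ never vanish together. By Theorem \ref{main} there is no such example for a group of smaller dimension over $\kb$.
\end{example}

\section{From a subgroup to the whole group}\label{transfer}

In this section $H=S\ltimes N$ is a subgroup of $G$ with $S\cong\Gm$ and with $N\subset U$ smooth and connected.

\subsection{Induced varieties}

\begin{lemma}\label{affine}
$G/H$ is affine.
\end{lemma}

\begin{proof}
The variety $G/SU$ is the quotient of the affine group $G/U$ by a torus, so it is affine. After the faithfully flat base change $G\ra G/SU$, the map $G/H\ra G/SU$ becomes the projection $G\times U/N\ra G$. By (F2) this is an affine morphism. Therefore $G/H\ra G/SU$ is affine.
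\end{proof}

Let $o\in G/H$ be the base point. For a one parameter subgroup $\mu$ of $G$ we put
\begin{align*}
U(\mu):=\{g\in G\ |\ \lim_{t\to0}\mu(t)g\mu(t)^{-1}=1\}\ .
\end{align*}
For reductive groups the next lemma is a special case of a theorem of Bate, Martin, R\"ohrle and Tange \cite{bmrt}. We need it without reductivity.

\begin{lemma}\label{conjugate}
Suppose that $o':=\lim_{t\to0}\mu(t)\cdot o$ exists in $G/H$. Then there is an element $u\in U(\mu)(k)$ such that $u^{-1}\mu u$ takes values in $H$.
\end{lemma}

\begin{proof}
The point $o'$ is rational and is fixed by $\mu$. Let $T^+$ be the part of positive weight in the tangent space to $G/H$ at $o'$. Let $A$ be the set of points of $G/H$ whose limit under $\mu$ is $o'$. Embed $G/H$ in a representation $\F$. Then $A$ is its intersection with $o'+\F^+$, where $\F^+$ is the part of positive weight. So $A$ is a closed subvariety. Its coordinate ring is nonnegatively graded, with only the constants in degree zero. By the graded Nakayama lemma $A$ embeds as a closed subvariety of its tangent space at $o'$. This tangent space is contained in $T^+$.

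The orbit $U(\mu)\cdot o'$ lies in $A$, and it is closed by (F2). The map $g\mapsto g\cdot o'$ from $G$ to $G/H$ is smooth, and it is equivariant when $\mu$ acts on $G$ by conjugation. By (F1) its differential maps $\mathrm{Lie}\,U(\mu)$ onto $T^+$. So the orbit has dimension at least $\dim T^+$. It follows that
\begin{align*}
U(\mu)\cdot o'=A\ni o\ .
\end{align*}

The stabilizer $H'$ of $o'$ is smooth and contains the image of $\mu$. By (F1), applied to $H'$, the group $H'\cap U(\mu)$ is smooth, connected and unipotent. The set $\{u\in U(\mu)\ |\ u\cdot o=o'\}$ is a torsor under this group, so it has a rational point $u$ by (F2). Then $u^{-1}\mu u$ fixes $o$.
\end{proof}

\begin{proposition}\label{induction}
Let $\V$ be a representation of $H$, and let $v\in\V(k)$ be numerically stable. Then $X:=G\times^H\V$ is an affine $G$-variety, and $x:=[1,v]$ is numerically stable for $G$.
\end{proposition}

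\begin{proof}
$X$ is a vector bundle over $G/H$, so it is affine by Lemma \ref{affine}. Suppose that $\mu(t)\cdot x$ has a limit. Then so does $\mu(t)\cdot o$. Take $u$ as in Lemma \ref{conjugate} and put $\mu':=u^{-1}\mu u$. The identity
\begin{align*}
\mu'(t)\cdot x=u^{-1}\,\big(\mu(t)u\mu(t)^{-1}\big)\,\mu(t)\cdot x
\end{align*}
shows that $\mu'(t)\cdot x=[1,\mu'(t)\cdot v]$ has a limit. The limit lies in the fiber over $o$, which is $\V$. Hence $\mu'$ is trivial, and so is $\mu$.
\end{proof}

\subsection{Comparing the weights of a pair of vectors}
For a nonzero vector $v$ and a one parameter subgroup $\mu$, let $w_\mu(v)$ be the least weight of $\mu$ which occurs in $v$. Then $\mu(t)\cdot v$ has a limit if and only if $w_\mu(v)\ge0$, and
\begin{align*}
w_\mu(v\otimes v')=w_\mu(v)+w_\mu(v')\ .
\end{align*}

\begin{proposition}\label{linear}
Assume that $G$ has a nontrivial one parameter subgroup. Let $x$ be a numerically stable point of an affine $G$-variety $X$. Let $Y$ be a closed invariant subvariety not containing $x$, and let $\gamma$ be an arc in $G$ with $\lim_{t\to0}\gamma(t)\cdot x\in Y$. Then some representation of $G$ contains a nonzero numerically stable vector $z$ with
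\begin{align*}
\lim_{t\to0}\gamma(t)\cdot z=0\ .
\end{align*}
\end{proposition}

\begin{proof}
Choose finite dimensional $G$-submodules of $k[X]$ which generate, respectively, the ideal of $Y$ and the algebra $k[X]$. They give equivariant maps to representations
\begin{align*}
e:X\ra\E\ ,\qquad f:X\ra\F\ ,
\end{align*}
where $e^{-1}(0)=Y$ and $f$ is a closed embedding. Both $e(x)$ and $f(x)$ are nonzero, and $w_\mu(f(x))<0$ for every nontrivial $\mu$.

Fix a maximal split torus $T$ of $G$ and a norm on its space of real cocharacters. For $g\in G(k)$, the function $\mu\mapsto w_\mu(g\cdot f(x))$ on this space is a minimum of finitely many integral linear forms. It is negative at every nonzero lattice point. The rational polyhedral cone on which it is nonnegative is therefore zero. As $g$ varies only finitely many such functions occur, since $\F$ has finitely many weights. So there are constants $c,C>0$, independent of $g$, such that
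\begin{align*}
w_\mu(g\cdot f(x))\le-c\,\|\mu\|\ ,\qquad w_\mu(g\cdot e(x))\le C\,\|\mu\|\ .
\end{align*}
Take an integer $m>C/c$ and put
\begin{align*}
z:=e(x)\otimes f(x)^{\otimes m}\ .
\end{align*}
Then $w_\mu(g\cdot z)<0$ for all $g\in G(k)$ and all nontrivial $\mu$ in $T$. By (F3), $z$ is numerically stable. Finally, $e(\gamma(t)\cdot x)$ tends to zero and $f(\gamma(t)\cdot x)$ converges. So $\gamma(t)\cdot z\ra0$.
\end{proof}

\begin{corollary}\label{failure}
Assume that some $k$-split torus of $G$ does not centralize $U$, and that $k\neq\kb$ or $\dim U\ge2$. Then there is a nonzero numerically stable vector $z$ in a representation of $G$, and an arc $\gamma$ in $G$, such that $\gamma(t)\cdot z\ra0$. If $\dim U\ge2$, the arc can be chosen to be rational.
\end{corollary}

\begin{proof}
Propositions \ref{subgroups} and \ref{construction} provide $H$, $v$ and $\gamma$. Form $X$ and $x$ as in Proposition \ref{induction}, and let $Y$ be the zero section. Then $\gamma(t)\cdot x\ra[1,0]\in Y$. Now apply Proposition \ref{linear}.
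\end{proof}

\section{Groups with Property A}\label{positive}

\subsection{Two lemmas on subgroups}

\begin{lemma}\label{lift}
Let $\Gamma\ra\Gamma'$ be a surjective homomorphism of smooth affine $k$-groups. Then every split torus $S'$ of $\Gamma'$ is the image of a split torus of $\Gamma$.
\end{lemma}

\begin{proof}
Since $k$ is perfect, the reduced identity component of the preimage of $S'$ is a smooth $k$-group. It has a maximal torus defined over $k$, and this torus maps onto $S'$. Its anisotropic part maps trivially, so its split part maps onto $S'$.
\end{proof}

Levi subgroups need not exist in positive characteristic. They do exist in the cases we need, by the usual cohomological argument (compare McNinch \cite{mcninch}).

\begin{lemma}\label{levi}
Let $G$ be connected. Assume that $\dim U=1$ or that $U$ is central. Then $G=L\ltimes U$ for a connected reductive $k$-subgroup $L$.
\end{lemma}

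\begin{proof}
Suppose that $U\cong\Ga$. Then $G/U$ acts on $U$ through a character $\chi$. The map $G\ra G/U$ is a $\Ga$-torsor over an affine variety, so it has a section. The obstruction to finding a section which is a homomorphism lies in the Hochschild cohomology group $H^2(G/U,\chi)$. This group vanishes by \cite{jantzen}, II.4.13, because over $\kb$ the module $\chi$ is the induced module $H^0(\chi)$.

If $U$ is central and nontrivial, choose a subgroup $Z\cong\Ga$ of $U$. By induction on the dimension, $G/Z$ has a Levi subgroup. Apply the first case to its preimage in $G$.
\end{proof}

\subsection{Groups without split tori}
The next result contains the Kostant-Rosenlicht theorem and Kempf's theorem on the orbits of anisotropic reductive groups.

\begin{proposition}\label{anisotropic}
Suppose that $G$ has no nontrivial split torus. Then the orbit of every rational point of an affine $G$-variety is closed.
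\end{proposition}

\begin{proof}
We may assume that the point is a nonzero vector $x$ in a representation $\V$. We use induction on $\dim\V$, for all groups at once. A $G$-orbit is a finite union of translates of a $G^o$-orbit, so we may assume that $G$ is connected.

By Lemma \ref{lift} the reductive group $G/U$ has no nontrivial one parameter subgroup. Theorem \ref{kempf}, applied to the boundary of an orbit, then gives the following.
\begin{align}\label{redclosed}
\mbox{In an affine $G/U$-variety, orbits of rational points are closed.}
\end{align}
The fixed space $\V^U$ is a nonzero submodule. If $x\in\V^U$ we are done by \eqref{redclosed}. Otherwise put $\V_1:=\V^U\oplus kx$, and let $\varphi:\V\ra\V':=\V/\V^U$ be the projection.

\medskip\noindent
\emph{Case} 1. $\V_1\neq\V$. Let $G_1$ be the reduced stabilizer of $\varphi(x)$. It is a smooth $k$-group with no nontrivial split torus, and it preserves $\V_1$. By induction $\mathcal{O}:=G\cdot\varphi(x)$ is closed in $\V'$, and $G_1\cdot x$ is closed in $\V_1$. Consider
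\begin{align*}
D:=\{(\varphi(z),z)\ |\ z\in G\cdot x\}\subset\mathcal{O}\times\V\ .
\end{align*}
The map $G\times\V\ra\mathcal{O}\times\V$ given by $(g,z)\mapsto(g\cdot\varphi(x),z)$ is flat and surjective, hence open. The preimage of $D$ is the closed set $\{(g,z)\ |\ g^{-1}\cdot z\in G_1\cdot x\}$. So $D$ is closed in $\mathcal{O}\times\V$, and therefore in $\V'\times\V$. The orbit $G\cdot x$ is the preimage of $D$ under $z\mapsto(\varphi(z),z)$, so it is closed.

\medskip\noindent
\emph{Case} 2. $\V_1=\V$. Then $G$ acts on the line $\V'$ by a character defined over $k$. This character is trivial by Lemma \ref{lift}. So $G$ preserves the affine hyperplane $F:=x+\V^U$. An element $u\in U$ acts on $F$ as translation by $u\cdot x-x$. These translations form a closed $k$-subgroup $N$ of $\V^U$, which is $G$-stable because $U$ is normal. The quotient $F/N$ is an affine $G/U$-variety. By \eqref{redclosed} the orbit of the image of $x$ is closed in $F/N$. Its preimage in $F$ is $G\cdot x$.
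\end{proof}

\subsection{Split tori which centralize the unipotent radical}

\begin{proposition}\label{central}
If every $k$-split torus of $G$ centralizes $U$, then $G$ has Property A.
\end{proposition}

\begin{proof}
An invariant subvariety which meets $\overline{G\cdot x}$ also meets $\overline{G^o\cdot x}$. So we may assume that $G$ is connected.

Let $R$ be the subgroup generated by all tori over $\kb$ which centralize $U$. It is closed, connected and normal. It is Galois stable, hence defined over $k$. Its unipotent radical $U_R$ is normal in $G$, so it lies in $U$ and is central in $R$. By Lemma \ref{levi} we have $R=L\times U_R$ with $L$ reductive. Every torus of $R$ lies in $L$, and $R$ is generated by tori. Therefore $R=L$ is reductive.

By hypothesis $R$ contains every split torus of $G$. By Lemma \ref{lift}, $G/R$ has no nontrivial split torus.

Now let $y\in Y\cap\overline{G\cdot x}$, and let $\pi:X\ra X\git R$ be the quotient. The group $G/R$ acts on $X\git R$. By Proposition \ref{anisotropic} the orbit of $\pi(x)$ is closed. Hence $\pi(g\cdot y)=\pi(x)$ for some $g\in G(\kb)$. Since $g\cdot y\in Y$, (F4) shows that $Y$ meets $\overline{R\cdot x}$. Theorem \ref{kempf}, applied to $R$, gives the required one parameter subgroup.
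\end{proof}

\subsection{A unipotent radical of dimension one}

\begin{proposition}\label{dimone}
Let $\dim U=1$. If $k=\kb$, then $G$ has Property A. If $k$ is a local field of characteristic zero, then $G$ satisfies condition $(1)$ of Theorem \ref{local}.
\end{proposition}

\begin{proof}
Give $X(k)$ the Zariski topology in the first case and the Hausdorff topology in the second. Let $y\in Y(k)$ lie in the closure of $G(k)\cdot x$. Since $G^o(k)$ has finite index in $G(k)$, we may translate $y$ and assume that $G$ is connected.

Write $G=L\ltimes U$ by Lemma \ref{levi}, and let $\pi:X\ra X\git L$ be the quotient. Then
\begin{align*}
\pi(G(k)\cdot x)=\pi(U(k)\cdot x)\ .
\end{align*}
The right hand side is the image of $k$ under a polynomial map to an affine space. Such a map is constant or finite, and over a local field it is constant or proper. In both topologies its image is closed. Therefore $\pi(y)=\pi(u\cdot x)$ for some $u\in U(k)$.

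By (F4), $Y$ meets $\overline{L\cdot ux}$. By Theorem \ref{kempf} there is a one parameter subgroup $\lambda$ of $L$ with $\lim_{t\to0}\lambda(t)u\cdot x\in Y$. Then $u^{-1}\lambda u$ satisfies \eqref{limit}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{algclosed}}
Condition $(1)$ gives $(2)$ on taking $Y=\{0\}$. It gives $(3)$ on taking $Y=\overline{G\cdot v}\setminus G\cdot v$, which is defined over $k$ because $k$ is perfect. Each of $(2)$ and $(3)$ implies $(4)$. If $(5)$ fails, then $(4)$ fails by Corollary \ref{failure}. Finally, $(5)$ implies $(1)$ by Propositions \ref{central} and \ref{dimone}.

Now let $k=\kb$, and suppose that every torus centralizes $U$. A connected reductive group is generated by its tori. So the reductive normal subgroup $R$ in the proof of Proposition \ref{central} maps onto $G^o/U$. The intersection $R\cap U$ is a unipotent subgroup scheme of the center of $R$. That center lies in a torus, so the intersection is trivial. Hence $G^o=R\times U$. Conversely, in such a product every torus centralizes $U$. This proves the corollary. \qed

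\subsection{Proof of Theorem \ref{local}}
The Hausdorff closure of $G(k)\cdot x$ is contained in $\overline{G\cdot x}$. So $(2)$ implies $(1)$ by Propositions \ref{central} and \ref{dimone}.

If $(2)$ fails, then $\dim U\ge2$. Corollary \ref{failure} gives a nonzero numerically stable vector $z$ and a rational arc $\gamma$ with $\gamma(t)\cdot z\ra0$. Letting $t$ tend to zero in $k^*$, we see that $0$ lies in the closure of $G(k)\cdot z$. Therefore $(1)$ fails for $Y=\{0\}$. \qed

\subsection{Proof of Theorem \ref{closed}}
In characteristic zero orbit maps are smooth. Hence, if $\mathcal{O}$ is the orbit of a rational point $x$, the map $G(k)\ra\mathcal{O}(k)$, $g\mapsto g\cdot x$, is open. So every $G(k)$-orbit in $\mathcal{O}(k)$ is open and closed. In particular $G(k)\cdot x$ is closed whenever $G\cdot x$ is.

Assume $(2)$, and suppose that $G\cdot x$ is not closed. By Proposition \ref{central} some one parameter subgroup takes $x$ to a rational point outside $G\cdot x$. This point lies in the closure of $G(k)\cdot x$, so that orbit is not closed. This proves $(1)$.

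Assume that $(2)$ fails. Since $k\neq\kb$, we may use Case 1 of Proposition \ref{subgroups}. We obtain $H=\Gm\ltimes\Ga$ and a vector $v\in\V(k)$. By \eqref{functions}, two of the coordinates of $(s\cdot y)\cdot v$ are
\begin{align*}
s\qquad\mbox{and}\qquad s^{-1}p_1(y)^2\ .
\end{align*}
On $k$ the function $|p_1|$ has a positive lower bound and tends to infinity with $|y|$. So a bound on these two coordinates gives a bound on $|s|$, $|s|^{-1}$ and $|y|$. Therefore the orbit map $H(k)\ra\V(k)$ is proper.

Let $x=[1,v]\in X=G\times^H\V$. Its Zariski orbit is not closed, because the closure meets the zero section. Suppose that $g_j\in G(k)$ and that $g_j\cdot x$ converges. Then $g_j\cdot o$ converges in $(G/H)(k)$. By the first paragraph we may write $g_j=c_jh_j$, where $c_j$ converges in $G(k)$ and $h_j\in H(k)$. Then $h_j\cdot v$ converges, so a subsequence of $h_j$ converges. The limit of $g_j\cdot x$ therefore lies in $G(k)\cdot x$. So $G(k)\cdot x$ is closed, and $(1)$ fails. \qed

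\subsection{Examples}
Table 1 applies the three theorems to some real groups. The first column is Property A for the complexification. The second is Property A over $\mathbb{R}$, which is equivalent to the conditions of Theorem \ref{closed}. The third is the criterion of Theorem \ref{local} over $\mathbb{R}$.

\bigskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
\textbf{Group} & $\mathbb{C}$ & $\mathbb{R}$, Zariski & $\mathbb{R}$, Hausdorff\\ \hline
reductive $\times$ unipotent & yes & yes & yes\\
Borel subgroup $B_2$ of $SL(2)$ & yes & no & yes\\
$B_2\times\Ga$ & no & no & no\\
proper parabolic in $SL(n)$, $n\ge3$ & no & no & no\\
$SO(n)\ltimes\Ga^n$, $n\ge2$ & no & yes & yes\\
$SO(n,1)\ltimes\Ga^{n+1}$, $n\ge1$ & no & no & no
\end{tabular}

\medskip
{\small Table 1.}
\end{center}

\begin{thebibliography}{BMRT13}

\bibitem[BT13]{bacthang}
D.~P. Bac and N.~Q. Thang, \emph{On the topology of relative and geometric orbits for actions of algebraic groups over complete fields}, J. Algebra \textbf{390} (2013), 181--198.

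\bibitem[BMRT13]{bmrt}
M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Closed orbits and uniform $S$-instability in geometric invariant theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3643--3673.

\bibitem[BDHK18]{bdhk}
G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Geometric invariant theory for graded unipotent groups and applications}, J. Topol. \textbf{11} (2018), 826--855.

\bibitem[Bir71]{birkes}
D.~Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. (2) \textbf{93} (1971), 459--475.

\bibitem[Bor91]{borel}
A.~Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[Bre94]{bremigan}
R.~J. Bremigan, \emph{Quotients for algebraic group actions over non-algebraically closed fields}, J. Reine Angew. Math. \textbf{453} (1994), 21--47.

\bibitem[CGP15]{cgp}
B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

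\bibitem[Jan03]{jantzen}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem[Kem78]{kempf}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[McN10]{mcninch}
G.~J. McNinch, \emph{Levi decompositions of a linear algebraic group}, Transform. Groups \textbf{15} (2010), 937--964.

\bibitem[MFK94]{git}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Pau12]{paul}
S.~T. Paul, \emph{CM stability of projective varieties}, arXiv preprint, 2012.

\bibitem[Ros61]{rosenlicht}
M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\end{thebibliography}
\end{document}
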